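% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Projective lines and totally positive Springer fibres\endtitle
\endtopmatter
\document

\define\cb{\Cal B}
\define\cu{\Cal U}
\define\cp{\Cal P}
\define\CC{\bold C}
\define\RR{\bold R}
\define\PP{\bold P}
\define\supp{\text{\rm supp}}

\head Contents\endhead
1. The cells of $\cb_{u,\ge0}$.

2. Passage to parabolic subgroups.

\head 1. The cells of $\cb_{u,\ge0}$\endhead
\subhead 1.1\endsubhead
We fix a connected reductive group $G$ over $\CC$ with a pinning, and we view the points of its flag manifold $\cb$ as Borel subgroups. In \cite{L94}, Lusztig attached to the pinning a submonoid $G_{\ge0}$ of $G$ and a closed subset $\cb_{\ge0}$ of $\cb$. Rietsch \cite{R99} proved that the two opposed Bruhat decompositions cut $\cb_{\ge0}$ into cells. For $u\in G$ put $\cb_{u,\ge0}=\{B\in\cb_{\ge0};u\in B\}$. The main result of \cite{L21} (Cor. 1.16 there) says that, for unipotent $u\in G_{\ge0}$, this set is a union of such cells, and it lists them in terms of the Bruhat order. We give an elementary proof of this result (see Cor. 1.10). In \S2 we deduce its analogue for partial flag manifolds.

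The proof in \cite{L21} has two substantial inputs. The first is the positivity of the canonical basis, with the description of $\cb_{\ge0}$ in terms of that basis; it is used to replace $u$ by its factors. The second is the parametrization of the cells by Marsh and Rietsch \cite{MR}, with an argument from \cite{MR, 11.9}; it is used to find the fixed points of each factor. The result has since been applied in \cite{BH} and \cite{KP}, but we know of no other proof.

We use neither input. All that we take from the theory of total positivity is 1.4(a), which rests on identities in groups of rank at most two. The argument has two steps. First, a Borel subgroup containing $u$ has a special position in its Bruhat cell (1.7). This adapts the classical proof that a regular unipotent element lies in only one Borel subgroup \cite{S, \S3}, and it involves no positivity. Second, we descend from $B\in\cb_{\ge0}$ towards the base point along projective lines, as in \cite{KL}, \cite{R99}, \cite{MR}. Each of these lines has two marked points, which are distinct by a lemma of Rietsch (reproved in 1.5). Since a unipotent transformation of $\PP^1$ with two fixed points is the identity, a single induction (1.6) finishes the proof. The new point is that 1.6 and 1.7 can replace the two inputs above.

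The group $G$ need not be simply laced, and $u$ need not be totally nonnegative (see Theorem 1.9).

\subhead 1.2\endsubhead
The pinning provides a maximal torus $T$, opposed Borel subgroups $B^\pm=TU^\pm$, and homomorphisms $x_i:\CC\to U^+$, $y_i:\CC\to U^-$ for the simple roots $\alpha_i$ ($i\in I$). The Weyl group $W$ has simple reflections $s_i$, length $|w|$ and Bruhat order $\le$; we write $\dot w$ for a representative of $w$ in $G$. For $H\subset I$ let $P_H\supset B^+$ be the standard parabolic subgroup of type $H$, let $R_H$ be its unipotent radical, and let $w_H$ be the longest element of its Weyl group $W_H$. Note that $R_H\subset R_{\{i\}}$ for $i\in H$.

We write $g\cdot B=gBg^{-1}$, so that $g\cdot B=B$ if and only if $g\in B$. Put
$$B_w=\dot w\cdot B^+,\quad C_w=U^+\cdot B_w,\quad C^v=U^-\cdot B_v,\quad\cb_{v,w}=C^v\cap C_w.$$
The sets $\cb_{v,w}$ with $v\le w$ partition $\cb$. We need three standard facts (see \cite{B, \S14}, \cite{BB, 2.2.7}).

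(a) {\it $y_i(\CC)\subset B_w$ if and only if $s_iw<w$; $x_i(\CC)\subset B_w$ if and only if $s_iw>w$.}

(b) {\it For $a\ne0$ we have $x_j(a)\cdot C^v\subset C^v\cup C^{s_jv}$. If $s_jv<v$, then $x_j(a)\cdot C^v\subset C^{s_jv}$.}

(c) {\it If $s$ is a simple reflection and $ws<w$, then $v\le w$ is equivalent to $\min(v,vs)\le ws$.}
\newline
Here (b) is the multiplication rule for Bruhat cells, applied to $x_j(a)\in B^-\dot s_jB^-$.

Let $\phi$ be the involution of $G$ which exchanges $x_i(a)$ with $y_i(a)$ and inverts $T$. It acts trivially on $W$, so $\phi(B_w)=B_{ww_I}$. Therefore

(d) $\phi(\cb_{v,w})=\cb_{ww_I,vw_I}$.

\subhead 1.3\endsubhead
Let $s=s_k$. An {\it $s$-line} is the set $\ell\cong\PP^1$ of Borel subgroups contained in a given conjugate of $P_{\{k\}}$. Every point of $\cb$ is on a unique $s$-line. The $s$-line through $B_w$ contains $B_{ws}$, and the one through $B^+$ contains $y_k(\CC)\cdot B^+$. By the Bruhat decomposition, $\ell$ has two marked points $\ell^+,\ell^-$, characterized as follows.

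(a) {\it If $\ell$ meets $C_w$, then $\ell^+\in C_{\min(w,ws)}$ and $\ell-\{\ell^+\}\subset C_{\max(w,ws)}$. If $\ell$ meets $C^v$, then $\ell^-\in C^{\max(v,vs)}$ and $\ell-\{\ell^-\}\subset C^{\min(v,vs)}$.}
\newline
In particular $(b\cdot\ell)^+=b\cdot\ell^+$ for $b\in B^+$, and $(b\cdot\ell)^-=b\cdot\ell^-$ for $b\in B^-$. We claim:

(b) {\it Suppose that $\ell^+\ne\ell^-$. If $y\in U^-$ fixes $\ell^+$, then $y$ fixes every point of $\ell$.}
\newline
Indeed, $y$ preserves $\ell$, the unique $s$-line through $\ell^+$. As $y\in B^-$, it then fixes $\ell^-$. So $y$ acts on $\ell$ as a unipotent element of $PGL_2(\CC)$ with two fixed points, that is, trivially.

\subhead 1.4\endsubhead
Let $U^-_{\ge0}$ be the monoid generated by the $y_i(a)$ with $a\ge0$. For a reduced expression $w=s_{i_1}\dots s_{i_m}$ put
$$U^-(w)=\{y_{i_1}(a_1)\dots y_{i_m}(a_m);\ a_1,\dots,a_m\in\RR_{>0}\}.$$
We quote from \cite{L94, 2.7--2.9}:

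(a) {\it $U^-(w)$ depends only on $w$ and lies in $B^+\dot wB^+$. The union of the $U^-(w)$ is $U^-_{\ge0}$.}
\newline
The set $\cb_{\ge0}$ is the closure of $U^-_{\ge0}\cdot B^+$ in the usual topology of $\cb$. Put $\cb_{\ge0,v,w}=\cb_{\ge0}\cap\cb_{v,w}$. The next three statements are known from \cite{L94}. We prove them in order to make clear that no canonical basis is involved.

(b) $\cb_{\ge0,1,w}=U^-(w)\cdot B^+$.
\newline
The map $\RR_{\ge0}^m\to U^-$, $(a_1,\dots,a_m)\mapsto y_{i_1}(a_1)\dots y_{i_m}(a_m)$, is proper, because $a_1+\dots+a_m$ is the value at this product of a continuous homomorphism $U^-\to\CC$. By (a), $U^-_{\ge0}$ is a finite union of images of such maps, so it is closed in $U^-$. Since $y\mapsto y\cdot B^+$ identifies $U^-$ with the open set $C^1$, we get $\cb_{\ge0}\cap C^1=U^-_{\ge0}\cdot B^+$. Now apply (a) again.

(c) {\it For $a\ge0$, the elements $y_j(a)$ and $x_j(a)$ map $\cb_{\ge0}$ into itself.}
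\newline
For $y_j(a)$ this is clear. The element $x_j(a)$ commutes with $y_i(b)$ for $i\ne j$, and for $b\ge0$ we have
$$x_j(a)y_j(b)=y_j(b/c)\,\alpha_j^\vee(c)\,x_j(a/c),\qquad c=1+ab>0.$$
As $\alpha_j^\vee(c)$ normalizes $U^-_{\ge0}$, induction on the number of factors gives $x_j(a)U^-_{\ge0}\subset U^-_{\ge0}B^+$, which suffices.

(d) $\phi(\cb_{\ge0})=\cb_{\ge0}$.
\newline
For $a\ne0$ we have $y_i(a)\in x_i(1/a)\dot s_iTx_i(1/a)$. If $s_iw>w$, then 1.2(a) gives $y_i(a)\cdot B_w=x_i(1/a)\cdot B_{s_iw}$, which tends to $B_{s_iw}$ as $a\to+\infty$. By induction every $B_w$ lies in $\cb_{\ge0}$, and in particular $B^-$ does. By (c), $\cb_{\ge0}$ then contains $\phi(U^-_{\ge0})\cdot B^-$, hence also its closure $\phi(\cb_{\ge0})$. Equality follows from $\phi^2=1$.

\subhead 1.5\endsubhead
The following statement and its proof are due to Rietsch \cite{R99, Lemmas 3, 4}.

(a) {\it Let $B\in\cb_{\ge0,v,w}$, let $s=s_k$ satisfy $ws<w$, and let $\ell$ be the $s$-line through $B$. Then $\ell^+\ne\ell^-$ and $\ell^+\in\cb_{\ge0,v',ws}$, where $v'=\min(v,vs)$.}
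\newline
Take a reduced expression $v=s_{j_1}\dots s_{j_p}$. For $t>0$ put $x=x_{j_p}(t)\dots x_{j_1}(t)$. By 1.2(b) and 1.4(c) we have $x\cdot B\in\cb_{\ge0,1,w}$. By 1.4(a),(b) we can therefore write $x\cdot B=yy_k(a)\cdot B^+$ with $y\in U^-(ws)$ and $a>0$. The point $y\cdot B^+$ lies on $x\cdot\ell$ and in $C_{ws}$, so
$$x\cdot\ell^+=y\cdot B^+\in\cb_{\ge0}\cap C^1.$$
Letting $t\to0$ gives $\ell^+\in\cb_{\ge0}$.

If $vs<v$, then $\ell^-=B\ne\ell^+$. If $vs>v$, then $\ell^-\in C^{vs}$ and $|vs|>p$. By 1.2(b), the $p$ factors of $x$ cannot carry $\ell^-$ into $C^1$, so again $\ell^-\ne\ell^+$. Finally 1.3(a) gives $\ell^+\in C^{v'}\cap C_{ws}$.

\subhead 1.6\endsubhead
Let $B\in\cb_{\ge0,v,w}$ and let $i\in I$ satisfy $s_iw<w$. We claim:

(a) {\it If $B\in R_{\{i\}}\cdot B_w$, then $v\not\le s_iw$.}

(b) {\it If $v\not\le s_iw$, then $y_i(\CC)\subset B$.}
\newline
We use induction on $|w|$. Suppose first that $w=s_i$. We have $R_{\{i\}}\subset B_{s_i}$, and all points of $C_{s_i}$ other than $B_{s_i}$ lie in $C^1$. So either hypothesis forces $B=B_{s_i}$, and for this $B$ both conclusions hold.

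Now let $|w|\ge2$. Choose a simple reflection $s$ with $s_iws<s_iw$. Then $|s_iws|=|w|-2$, so $s_iws<ws<w$. Let $\ell$ and $v'$ be as in 1.5(a). The induction hypothesis applies to $\ell^+\in\cb_{\ge0,v',ws}$, and 1.2(c) gives
$$v\not\le s_iw\iff v'\not\le s_iws.$$

In case (a), write $B=n\cdot B_w$ with $n\in R_{\{i\}}$. The point $n\cdot B_{ws}$ lies on $\ell$ and in $C_{ws}$, so it is $\ell^+$. By induction $v'\not\le s_iws$, as required.

In case (b), $y_i(\CC)$ fixes $\ell^+$ by induction. Since $\ell^+\ne\ell^-$, it fixes $B$ by 1.3(b). The induction is complete.

\subhead 1.7\endsubhead
Let $J,J'$ be disjoint subsets of $I$. Consider products, in any order, of factors $y_i(a)$ with $i\in J$ and $x_j(a)$ with $j\in J'$, where the parameters $a$ are complex. Let $\cu_{J,J'}$ be the set of such products in which, for each index in $J\cup J'$, the parameters of the factors with that index have nonzero sum. Note that $\phi(\cu_{J,J'})=\cu_{J',J}$. We claim:

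(a) {\it Let $u\in\cu_{J,J'}$ and let $B\in C_w$ contain $u$. Then $s_iw<w$ for all $i\in J$, and $B\in R_J\cdot B_w$.}
\newline
Let $U^-_J$ be the group generated by the $y_i(\CC)$, $i\in J$. Then $N=R_JU^-_J$ is the unipotent radical of $B_{w_J}$. It contains $u$, since $x_j(\CC)\subset R_J$ for $j\notin J$. For $i\in J$ the root $-\alpha_i$ is simple for $B_{w_J}$. So there is a homomorphism $c_i:N\to\CC$ with $c_i(y_i(a))=a$ which is trivial on the other root subgroups of $N$. By assumption $c_i(u)\ne0$.

The Bruhat decomposition relative to $B_{w_J}$ gives $B=n\cdot B_r$ with $n\in N$, $r\in W$. The group $N\cap B_r$ is generated by the root subgroups which it contains \cite{B, 14.4}. It contains $n^{-1}un$, and $c_i(n^{-1}un)=c_i(u)\ne0$. Hence $y_i(\CC)\subset B_r$, that is $s_ir<r$, for every $i\in J$. Thus $U^-_J$ fixes $B_r$, and we may take $n\in R_J$. As $R_J\subset U^+$, this forces $r=w$, and (a) is established.

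\subhead 1.8\endsubhead
As in \cite{L21, 1.15}, let $Z_{J,J'}$ be the set of pairs $v\le w$ in $W$ such that
$$s_iw<w,\ v\not\le s_iw\quad(i\in J),\qquad\quad v<s_jv,\ s_jv\not\le w\quad(j\in J').$$
Thus $Z_{J,J'}=Z_{J,\emptyset}\cap Z_{\emptyset,J'}$. Right multiplication by $w_I$ reverses the Bruhat order, so

(a) $(v,w)\in Z_{\emptyset,J'}\iff(ww_I,vw_I)\in Z_{J',\emptyset}$.
\newline
This lets us treat $J'$ by means of $\phi$, as in \cite{L21, 1.11}.

\proclaim{Theorem 1.9} Let $J,J'\subset I$ be disjoint, let $u\in\cu_{J,J'}$ and let $B\in\cb_{\ge0,v,w}$. The following are equivalent:

{\rm(i)} $u\in B$;

{\rm(ii)} $(v,w)\in Z_{J,J'}$;

{\rm(iii)} $B$ contains $y_i(\CC)$ for all $i\in J$ and $x_j(\CC)$ for all $j\in J'$.
\endproclaim
By 1.2(d) and 1.4(d) we have $\phi(B)\in\cb_{\ge0,ww_I,vw_I}$.

Assume (i). Then 1.7(a) and 1.6(a) give $(v,w)\in Z_{J,\emptyset}$. Applied to $\phi(u)$ and $\phi(B)$, they give $(ww_I,vw_I)\in Z_{J',\emptyset}$. By 1.8(a) we obtain (ii).

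Assume (ii). Then 1.6(b) gives $y_i(\CC)\subset B$ for $i\in J$. Together with 1.8(a), it also gives $y_j(\CC)\subset\phi(B)$ for $j\in J'$. This is (iii).

Finally, (iii) implies (i) because $u$ is a product of elements of the groups in (iii). \qed

\medpagebreak

For $z\in W$ let $\supp(z)\subset I$ be the set of indices occurring in a reduced expression of $z$. If $J=\supp(z)$ and $J'=\supp(z')$ are disjoint, put $\cu_{\ge0,z,z'}=U^-(z)\,\phi(U^-(z'))$. This set is contained in $\cu_{J,J'}$, since a sum of positive numbers is nonzero. The theorem therefore yields both Cor. 1.16 and Theorem 1.14 of \cite{L21}:

\proclaim{Corollary 1.10} Suppose that $J=\supp(z)$ and $J'=\supp(z')$ are disjoint. For every $u\in\cu_{\ge0,z,z'}$,
$$\cb_{u,\ge0}=\bigsqcup_{(v,w)\in Z_{J,J'}}\cb_{\ge0,v,w}
=\bigcap_{i\in J}\cb_{y_i(1),\ge0}\ \cap\ \bigcap_{j\in J'}\cb_{x_j(1),\ge0}.$$
\endproclaim
As in \cite{L21}, two earlier results explain the meaning of this formula. The sets $\cu_{\ge0,z,z'}$ exhaust the unipotent elements of $G_{\ge0}$ \cite{L94, 6.6}, and $\cb_{\ge0,v,w}$ is homeomorphic to $\RR_{>0}^{|w|-|v|}$ \cite{R99}. So the formula is a cell decomposition of $\cb_{u,\ge0}$ for every unipotent $u\in G_{\ge0}$. Neither result was used in proving the formula.

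\head 2. Passage to parabolic subgroups\endhead
\subhead 2.1\endsubhead
Let $H\subset I$. Following \cite{L98}, let $\cp_{H,\ge0}$ be the set of conjugates of $P_H$ which contain some member of $\cb_{\ge0}$.

A conjugate $P$ of $P_H$ contains a unique Borel subgroup $P^+$ lying in some $C_w$ with $w$ minimal in $wW_H$. It also contains a unique Borel subgroup $P^-$ lying in some $C^v$ with $v$ maximal in $vW_H$. These are the groups $B',B''$ of \cite{L21, 3.1}. By uniqueness, $P\cap B^+\subset P^+$ and $P\cap B^-\subset P^-$. The following is a case of \cite{R99, Lemma 3}.

(a) {\it If $P\in\cp_{H,\ge0}$, then $P^+$ and $P^-$ lie in $\cb_{\ge0}$.}
\newline
Choose $B\in\cb_{\ge0}\cap C_w$ with $B\subset P$ and with $|w|$ as small as possible. If $ws_k<w$ for some $k\in H$, then 1.5(a), applied to the $s_k$-line through $B$, contradicts this choice. So $B=P^+$. For $P^-$ use 1.4(d) and the equality $\phi(P^-)=\phi(P)^+$.

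\proclaim{Corollary 2.2} Let $u,J,J'$ be as in 1.10. Let $P\in\cp_{H,\ge0}$, with $P^-\in\cb_{r,t}$ and $P^+\in\cb_{r',t'}$. Then $u\in P$ if and only if $(r,t)\in Z_{J,\emptyset}$ and $(r',t')\in Z_{\emptyset,J'}$.
\endproclaim
Write $u=yx$ with $y\in U^-(z)\subset\cu_{J,\emptyset}$ and $x\in\phi(U^-(z'))\subset\cu_{\emptyset,J'}$. By 1.9 and 2.1(a), the two conditions say that $y\in P^-$ and $x\in P^+$. So they imply $u\in P$.

Conversely, let $u\in P$. The element $u$ is unipotent, as it lies in the group $N$ of 1.7. The morphism $\CC\to\cb$, $a\mapsto\exp(a\log u)\cdot P^+$, extends to $\PP^1$, so the limit $B=\lim_{n\to\infty}u^n\cdot P^+$ exists. It is fixed by $u$, it is contained in $P$, and it lies in $\cb_{\ge0}$ by 1.4(c). By 1.9, $B$ contains $y$ and $x$. Hence $y\in P\cap B^-\subset P^-$ and $x\in P\cap B^+\subset P^+$. \qed

\medpagebreak

The pairs $(r,t)$ and $(r',t')$ are the two labels given in \cite{L21, 3.1} to the cell of $\cp_{H,\ge0}$ containing $P$. Thus 2.2 is \cite{L21, Cor. 3.9}.

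\widestnumber\key{L21}
\Refs
\ref\key BH\by H. Bao and X. He\paper Acyclic matchings on Bruhat intervals and applications to total positivity\finalinfo arXiv:2401.15933\endref
\ref\key BB\by A. Bj\"orner and F. Brenti\book Combinatorics of Coxeter groups\publ Springer\yr2005\endref
\ref\key B\by A. Borel\book Linear algebraic groups, second edition\publ Springer\yr1991\endref
\ref\key KP\by S. N. Karp and M. E. Precup\paper Richardson tableaux and components of Springer fibers equal to Richardson varieties\finalinfo arXiv:2506.20792\endref
\ref\key KL\by D. Kazhdan and G. Lusztig\paper Representations of Coxeter groups and Hecke algebras\jour Invent. Math.\vol53\yr1979\pages165--184\endref
\ref\key L94\by G. Lusztig\paper Total positivity in reductive groups\inbook Lie theory and geometry, Progr. Math. 123\publ Birkh\"auser\yr1994\pages531--568\endref
\ref\key L98\by G. Lusztig\paper Total positivity in partial flag manifolds\jour Represent. Theory\vol2\yr1998\pages70--78\endref
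\ref\key L21\by G. Lusztig\paper Total positivity in Springer fibres\jour Q. J. Math.\vol72\yr2021\finalinfo numbering as in arXiv:1909.00896\endref
\ref\key MR\by R. J. Marsh and K. Rietsch\paper Parametrizations of flag varieties\jour Represent. Theory\vol8\yr2004\pages212--242\endref
\ref\key R99\by K. Rietsch\paper An algebraic cell decomposition of the nonnegative part of a flag variety\jour J. Algebra\vol213\yr1999\pages144--154\finalinfo numbering as in arXiv:alg-geom/9709035\endref
\ref\key S\by R. Steinberg\paper Regular elements of semisimple algebraic groups\jour Publ. Math. IHES\vol25\yr1965\pages49--80\endref
\endRefs
\enddocument
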